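# Stable instances of Max Cut: optimal enumeration, a spectral threshold, and a time–stability trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilu, Daniely, Linial and Saks solve $(1+\varepsilon)$-locally stable $C$-dense instances of Max Cut in randomized time $n^{O(C^2/\varepsilon^2)}$, and metric instances in time $n^{O(1/\varepsilon^2)}$. We list all $(1+\varepsilon)$-locally stable cuts deterministically in time $2^{O(C/\varepsilon^2)}\mathrm{poly}$ and $2^{O(1/\varepsilon^2)}\mathrm{poly}$, respectively. These exponents are optimal for listing.

For general instances, the best known polynomial-time algorithm needs stability $\Omega(\sqrt{\log n})$. We replace $\sqrt{\log n}$ by $\min_k\sqrt{\log k/\lambda_k}$, where $\lambda_k$ is the $k$-th normalized Laplacian eigenvalue of the input. This quantity is never larger and can be constant. We also solve every $\gamma$-stable instance in time $\exp(O(n/2^{\Omega(\gamma^2)}))\,\mathrm{poly}$.

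## 1. Introduction

An instance is a symmetric matrix $w$ of nonnegative integer weights on a set $V$ of $n\ge2$ vertices, with zero diagonal and connected support. We write $\mu_u=\sum_v w_{uv}$ for degrees and "poly" for a fixed polynomial in the input length. All implicit constants are absolute.

Fix a cut $x\in\{\pm1\}^V$. Among the edges leaving a set $A\subseteq V$, let $\xi(A)$ be the weight of those cut by $x$, and $\iota(A)$ the weight of the others.

- The cut is **$\gamma$-stable** if $\xi(A)\ge\gamma\,\iota(A)$ for all $A$.
- It is **$\gamma$-locally stable** if this holds for all singletons $A$.

An instance has either property if one of its maximum cuts does. An instance is **$C$-dense** if $w_{uv}\le C\mu_u/n$ for all $u,v$, and **metric** if $w$ satisfies the triangle inequality.

### Previous results

Stability was introduced by Bilu and Linial [BL]. Bilu, Daniely, Linial and Saks [BDLS] proved three main theorems.

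1. The $(1+\varepsilon)$-locally stable $C$-dense instances can be solved in randomized time $n^{O(C^2/\varepsilon^2)}$, and the metric ones in time $n^{O(1/\varepsilon^2)}$. The same expressions bound the number of $(1+\varepsilon)$-locally stable cuts.
2. Local stability greater than $2/(1-\sqrt{1-h^2})=\Theta(h^{-2})$ suffices for polynomial time. Here $h$ is the Cheeger constant of the graph of edges in the maximum cut.
3. Stability $\Omega(\sqrt n)$ suffices for polynomial time.

I know of no later improvement of (1) or (2). Makarychev, Makarychev and Vijayaraghavan [MMV] improved (3) to $\Omega(\sqrt{\log n}\log\log n)$ by showing that the semidefinite program (SDP) with triangle inequalities is integral. Chang, Naor and Ren [CNR, Theorem 30] obtained the current record, $\Omega(\sqrt{\log n})$. As a function of $n$, this is optimal for that SDP.

Below this threshold, the spanning-tree algorithm of [BDLS] takes time $e^{O(n/\gamma)}\mathrm{poly}$. Combining [MMV] with the local–global embedding theorem of [CMM] gives $\exp(O(n/2^{\Omega(\gamma)}))\,\mathrm{poly}$.

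### New results

Define the *density* of an instance by
$$\kappa=\sum_{v}\max_u \frac{w_{uv}}{\mu_u}\in[1,n].$$
A $C$-dense instance has $\kappa\le C$. A metric instance has $\kappa\le3$. Indeed, summing triangle inequalities gives $nw_{uv}\le\mu_u+\mu_v$ and $\sum_t\mu_t\le2n\mu_u$, so $w_{uv}/\mu_u\le 1/n+2\mu_v/\sum_t\mu_t$.

**Theorem 1.** Let $0<\varepsilon\le1$.

(a) Every instance has at most $2^{O(\kappa/\varepsilon^2)}$ cuts that are $(1+\varepsilon)$-locally stable. They can be listed deterministically in time $2^{O(\kappa/\varepsilon^2)}\mathrm{poly}$. In particular, $(1+\varepsilon)$-locally stable instances can be solved in this time.

(b) For all sufficiently small $\varepsilon$, some metric instance has $2^{\Omega(1/\varepsilon^2)}$ such cuts, and for every $C\ge4$ some $C$-dense instance has $2^{\Omega(C/\varepsilon^2)}$.

Result (1) gives polynomial time only for constant $\varepsilon$ and $C$. Theorem 1 gives it whenever $C/\varepsilon^2=O(\log n)$, and for metrics whenever $\varepsilon=\Omega(1/\sqrt{\log n})$.

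Next, let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$ be the eigenvalues of the normalized Laplacian of $w$, and put
$$\Lambda(w)=\min_{2\le k\le n}\sqrt{\frac{\ln k}{\lambda_k}}.$$

**Theorem 2.** There is an absolute constant $K_0$ such that every $K_0\Lambda(w)$-stable instance $w$ can be solved in polynomial time. The SDP with triangle inequalities is integral on these instances.

Since $\lambda_n\ge1$, the choice $k=n$ recovers the bound of [CNR]. Other choices give more.

**Corollary 3.** Let $h$ be the Cheeger constant of $w$. For an absolute constant $K_1$, each of the following suffices for polynomial time:

- (a) stability $K_1\sqrt{\ln(2\kappa)}$;
- (b) stability $K_1/h$;
- (c) local stability $K_1\Lambda(w)/h$.

*Proof.* Let $P_{uv}=w_{uv}/\mu_u$. Then
$$\sum_i(1-\lambda_i)^2=\sum_{u,v}P_{uv}P_{vu}\le\kappa.$$
So either $n\le4\kappa$, or $\lambda_k\ge1/2$ for $k=\lfloor4\kappa\rfloor+1$. This gives (a). Cheeger's inequality $\lambda_2\ge h^2/2$ gives (b).

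For (c), $\gamma$-local stability implies
$$\iota(A)\le\frac{\min\{\mu(A),\mu(V\setminus A)\}}{\gamma+1}\le\frac{\xi(A)+\iota(A)}{h(\gamma+1)}.$$
Hence the instance is $(h(\gamma+1)-1)$-stable. ∎

For unweighted graphs of minimum degree $\Delta$, part (a) needs stability only $O(\sqrt{\log(2n/\Delta)})$. Part (c) contains result (2) up to a constant factor, because the Cheeger constant of $w$ is at least half that of the edges in its maximum cut. When $\lambda_k=\Omega(1)$, it replaces $h^{-2}$ by $h^{-1}\sqrt{\log k}$.

**Theorem 4.** There is an absolute constant $c>0$ such that, given any $\gamma\ge1$, every $\gamma$-stable instance can be solved in time $\exp(O(n/2^{c\gamma^2}))\,\mathrm{poly}$.

This also contains the bound of [CNR], and it needs no assumption on the graph. For $\gamma=\varepsilon\sqrt{\log n}$ with small fixed $\varepsilon$, the time is $\exp(n^{1-\Omega(\varepsilon^2)})\,\mathrm{poly}$. Manurangsi and Trevisan [MT] proved a trade-off of the same shape for approximating Uniform Sparsest Cut and related problems. Exact recovery by the method of [MMV] requires arbitrary demands, which is the case treated here.

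**What is not proved.** As a function of $n$ alone, the polynomial-time threshold for general instances remains $O(\sqrt{\log n})$. The algorithms in Theorems 2 and 4 are *robust*: on any input they return a maximum cut or correctly report that the stability hypothesis fails. By [MMV], a robust polynomial-time algorithm for all $o(\sqrt{\log n})$-stable instances would improve the best known approximation of Sparsest Cut. The Bilu–Linial conjecture, that constant stability suffices, is not settled here.

## 2. Listing locally stable cuts

### Proof of Theorem 1(a)

Put $P_{uv}=w_{uv}/\mu_u$, $\alpha=\varepsilon/(2+\varepsilon)$ and $b=\lceil\kappa/\alpha^2\rceil$. A cut $x$ is $(1+\varepsilon)$-locally stable exactly when
$$x_u(Px)_u\le-\alpha\qquad\text{for all }u.\tag{1}$$

We use exhaustive sampling followed by greedy correction, as in [AKK, KS, BDLS]. The saving comes from doubling the sample repeatedly. We predict the new labels from the old ones and guess only where the predictions are wrong.

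**The sample.** Let $T$ be the least integer with $4^T\ge2b$, and let $m_t=16\cdot2^tb$ for $0\le t\le T$. Let $q$ be the least power of two that is at least $\max(2n,m_T)$.

Choose a map $p:\mathbb F_q\to V$ under which each $v$ has at least $\lceil q\max_uP_{uv}/(2\kappa)\rceil$ preimages. This is possible because these numbers sum to at most $q/2+n\le q$. The distribution $\pi_v=|p^{-1}(v)|/q$ satisfies
$$P_{uv}\le2\kappa\pi_v.\tag{2}$$

The *seed* is a uniformly random polynomial of degree at most 4 over $\mathbb F_q$. Evaluate it at $m_T$ distinct points and apply $p$. This gives 5-wise independent vertices $J_1,\dots,J_{m_T}$, each with law $\pi$.

**The decoder.** For $0\le t<T$ let $B_t=\{m_t+1,\dots,m_{t+1}\}$, so $|B_t|=m_t$. Given labels $a_1,\dots,a_{m_t}\in\{\pm1\}$, define the prediction
$$y^t(u)=-\operatorname{sign}\sum_{l\le m_t}\frac{P_{uJ_l}}{\pi_{J_l}}\,a_l,$$
with $\operatorname{sign}0=1$.

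An *advice string* consists of labels $a_1,\dots,a_{m_0}$ and a set $F\subseteq\bigcup_tB_t$ with
$$\operatorname{wt}(F):=\sum_t(t+1)|F\cap B_t|\le16b.$$
For $t=0,\dots,T-1$ and $l\in B_t$, the decoder sets $a_l=y^t(J_l)$ if $l\notin F$, and $a_l=-y^t(J_l)$ otherwise. It then outputs $-\operatorname{sign}(Py^T)$.

The number of advice strings is at most
$$2^{16b}\sum_F4^{16b-\operatorname{wt}(F)}=2^{48b}\prod_{t<T}\bigl(1+4^{-t-1}\bigr)^{m_t}\le2^{48b}e^{8b},\tag{3}$$
where the sum is over all subsets of $\bigcup_tB_t$.

**Claim.** If $x$ satisfies (1), then for at least a quarter of the seeds some advice string decodes to $x$.

Consider the predictions made from the true labels $a_l=x_{J_l}$. Fix $u$ and let $Y=P_{uJ}x_J/\pi_J$, where $J\sim\pi$. Then $\mathbb EY=(Px)_u$ and $\mathbb E|Y|=1$, and (2) gives $|Y|\le2\kappa$. Hence $Z=Y-\mathbb EY$ satisfies
$$|Z|\le3\kappa,\qquad \mathbb EZ^2\le2\kappa,\qquad \mathbb EZ^4\le18\kappa^3.$$
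A sum of $m\ge\kappa$ four-wise independent copies of $Z$ therefore has fourth moment at most $18\kappa^3m+12\kappa^2m^2\le30\kappa^2m^2$. By (1) and Markov's inequality,
$$\Pr[y^t(u)\ne x_u]\le\frac{30\kappa^2}{\alpha^4m_t^2}\le\frac{4^{-t}}8.\tag{4}$$
By 5-wise independence, (4) also holds conditionally on $J_l=u$, for any $l\in B_t$.

Let $F$ consist of the indices $l\in B_t$, over all $t$, for which $y^t(J_l)\ne x_{J_l}$. Then
$$\mathbb E\operatorname{wt}(F)\le2b\sum_{t\ge0}(t+1)2^{-t}=8b.$$
So $\operatorname{wt}(F)\le16b$ with probability at least $1/2$.

By (4), the expected $\pi$-measure of $\{u:y^T(u)\ne x_u\}$ is at most $1/(16b)\le\alpha/(16\kappa)$. So this measure is less than $\alpha/(4\kappa)$ with probability at least $3/4$.

Both events hold with probability at least $1/4$. In that case, the true initial labels and $F$ form an advice string from which the decoder reconstructs all the true labels. By (2), $\|Py^T-Px\|_\infty<\alpha$, so by (1) the output is $x$. This proves the claim.

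By the claim and (3), at most $4\cdot2^{48b}e^{8b}$ cuts satisfy (1). To list them, run the decoder on all $q^5$ seeds and all advice strings, and keep the outputs that satisfy (1). Since $q=O(n+b^{3/2})$, this takes time $2^{O(b)}\mathrm{poly}$. ∎

### Proof of Theorem 1(b)

We use a first-moment count, as is standard for local optima of spin glasses. We need the following case of the McKay–Wormald enumeration formula [MW]. Suppose that $g_1,\dots,g_n$ are integers with even sum, all equal to $n/2+O(\sqrt n)$. Put $N=\binom n2$ and $\theta=\sum_i g_i/(2N)$. Then the number of graphs with this degree sequence is
$$\Theta(1)\,\bigl(\theta^\theta(1-\theta)^{1-\theta}\bigr)^N\prod_i\binom{n-1}{g_i}.$$

Write $h_i=(2g_i-n+1)/\sqrt n$, and let $\bar h$ be the average of the $h_i$. Let $\beta$ be the $\mathrm{Bin}(n-1,\frac12)$ mass function. Since $\ln(2\theta^\theta(1-\theta)^{1-\theta})\ge2(\theta-\frac12)^2$, the random graph $G(n,\frac12)$ has this degree sequence with probability at least
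$$\Omega(1)\,e^{n\bar h^2/4}\prod_i\beta(g_i).$$

A standard Gaussian lies in $I=[0.05,3]$ with probability greater than $0.478$, and its conditional mean on $I$ exceeds $0.82$. Take independent $g_i\sim\beta$, conditioned on $h_i\in I$. With probability $\frac12-o(1)$, their sum is even and $\bar h\ge0.8$. Consequently, in $G(n,\frac12)$,
$$\Pr[\text{all }h_i\ge0.05]\ge\Omega(1)\,(0.478\,e^{0.16})^n.\tag{5}$$

Let $n$ be even, and set $w_{ij}=3-s_{ij}$ for independent uniform signs $s_{ij}=s_{ji}$. The weights lie in $\{2,4\}$, so $w$ is metric and 4-dense. For a balanced cut $x$, the pairs with $s_{ij}x_ix_j=1$ form a $G(n,\frac12)$, and
$$-x_i(wx)_i=3+h_i\sqrt n.$$
Since $\mu_i\le4n$, the event in (5) makes $x$ a $(1+1/(40\sqrt n))$-locally stable cut, with strict inequalities.

We have $2\cdot0.478\,e^{0.16}>1.12$. So for large $n$ the expected number of such cuts exceeds $1.1^n$, and some instance has that many. Taking the largest even $n\le(40\varepsilon)^{-2}$ proves the metric statement.

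For the dense statement, take $\lfloor C/4\rfloor$ disjoint copies, connect them by sufficiently light edges, and rescale to integer weights. The cuts can be chosen independently in each copy. ∎

## 3. Tools for globally stable instances

### 3.1 From embeddings to exact algorithms

Let $\mathcal M$ be the polytope of symmetric matrices $X\in[-1,1]^{V\times V}$ with unit diagonal such that
$$a_ua_vX_{uv}+a_va_tX_{vt}+a_ua_tX_{ut}\ge-1$$
for all $u,v,t\in V$ and $a\in\{\pm1\}^V$. Let $\mathcal K$ be the set of positive semidefinite matrices in $\mathcal M$. The SDP of [MMV] maximizes
$$\operatorname{val}(X)=\sum_{\{u,v\}}w_{uv}\frac{1-X_{uv}}2$$
over $\mathcal K$.

For a cut $x$ and $X\in\mathcal M$, the function
$$d_X(u,v)=\frac{1-x_ux_vX_{uv}}2$$
is a semimetric. If $X\in\mathcal K$, it has *negative type*: $d_X(u,v)=|z_u-z_v|^2$ for some Euclidean vectors $z_u$.

An *$\ell_1$ semimetric* is a nonnegative combination of cut semimetrics. Every Euclidean semimetric on $V$ is one. Write $w(d)=\sum_{\{u,v\}}w_{uv}d(u,v)$. Call $d$ **$D$-roundable** if some $\ell_1$ semimetric $\delta$ satisfies
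$$\delta\ge d\ \text{ on all pairs},\qquad w(\delta)\le D\,w(d).$$

The next lemma is the argument of [MMV], with the upper bound on $\delta$ required only on average.

**Lemma 5.** Let $x$ be a $\gamma$-stable cut and let $X\in\mathcal K$. If $d_X$ is $D$-roundable and $\gamma+1\ge3D$, then
$$\operatorname{val}(xx^\top)-\operatorname{val}(X)\ge w(d_X)/3.$$

*Proof.* Let $H$ be the restriction of $w$ to the edges not cut by $x$. The left side equals $w(d_X)-2H(d_X)$. Stability says that $H(\delta)\le w(\delta)/(\gamma+1)$ for every cut semimetric $\delta$, and hence for every $\ell_1$ semimetric. With $\delta$ given by roundability,
$$H(d_X)\le H(\delta)\le\frac{D}{\gamma+1}w(d_X)\le\frac{w(d_X)}3.\qquad∎$$

**Recovering the cut.** Let $\mathcal R\subseteq\mathcal K$ be a closed convex set containing all cut matrices, and suppose Lemma 5 applies to every $X\in\mathcal R$. Then $xx^\top$ is the unique optimum over $\mathcal R$.

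Moreover, any $X\in\mathcal R$ within $0.1$ of the optimal value has $w(d_X)\le0.3$. The weights are integers and the support is connected, so every $d_X(u,v)\le0.3$. Thus $x_ux_vX_{uv}\ge0.4$, and the signs of any row of $X$ give $\pm x$. Approximate optimization by the ellipsoid method [GLS] therefore recovers $x$.

On an arbitrary input, accept the resulting cut only if its value is within $1/2$ of the computed upper bound on the relaxation. Cut values are integers, so an accepted cut is optimal. This makes the algorithm robust.

### 3.2 A local embedding lemma

We use one deep result. Balls $B(v,a)$ are closed.

**Theorem 6** ([CNR, Theorem 1], specialized to negative type). There are absolute constants $L\ge4$ and $0<c_0\le1/2$ with the following property. Let $d$ be a negative-type semimetric on $V$, let $\sigma$ be a measure giving every point positive mass, and let $a>0$. There is a random nonempty set $Z_a\subseteq V$ such that, whenever $d(u,v)\ge La$,
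$$\Pr\left[u\in Z_a\ \text{ and }\ d(v,Z_a)\ge\frac{c_0\,a}{\sqrt{1+\ln\frac{\sigma(B(v,La))}{\sigma(B(v,a))}}}\right]\ge c_0 .$$

In the notation of [CNR], take $a=\beta\tau$ and $L=\max(4,\kappa,1/\beta)$, and identify points at distance zero.

The following consequence uses measured descent [KLMN], restricted to volumes between $1$ and $2m$.

**Lemma 7.** Let $d$ and $\sigma$ be as above, and let $m\ge2$. There is a Euclidean semimetric $\delta\le d$ such that $\delta(u,v)=\Omega(d(u,v)/\sqrt{\ln m})$ whenever
$$\sigma\Bigl(B\bigl(v,\tfrac{d(u,v)}{16L}\bigr)\Bigr)\ge1\quad\text{and}\quad\sigma\Bigl(B\bigl(v,\tfrac{d(u,v)}8\bigr)\Bigr)\le m.\tag{6}$$

*Proof.* Assign to each pair with $d(u,v)>0$ a *scale*: the power of two in $\bigl(\frac{d(u,v)}{16L},\frac{d(u,v)}{8L}\bigr]$. Sample $Z_a$ for each of the finitely many scales $a$. Independently, choose $t$ with $\ln t$ uniform in $[0,\ln2m]$.

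Let $R(y)=\min\{r\ge0:\sigma(B(y,r))\ge t\}$, with $R\equiv0$ if $t>\sigma(V)$. This function is 1-Lipschitz. Define
$$g_a(y)=\max\bigl\{0,\ \min\{d(y,Z_a),\ R(y)-a/2,\ 2La-R(y)\}\bigr\}.$$
Each $g_a$ is 1-Lipschitz, and at any point only $O(1)$ of them are nonzero.

Also form a set $U$ by including each $y$ independently with probability $1-e^{-\sigma(y)/t}$. Put $g(y)=\min\{d(y,U),\operatorname{diam}(V)\}$, where $d(y,\emptyset)=\infty$. Define
$$\delta_0(u,v)^2=\mathbb E\Bigl[|g(u)-g(v)|^2+\sum_a|g_a(u)-g_a(v)|^2\Bigr].$$
Then $\delta_0$ is Euclidean and $\delta_0=O(d)$.

Fix a pair satisfying (6), with scale $a$. Put $N_1=\sigma(B(v,a))$ and $N_2=\sigma(B(v,La))$, so that $1\le N_1\le N_2\le m$.

*Case $N_2\ge2N_1$.* With probability $\ln(N_2/N_1)/\ln2m$ we have $N_1<t\le N_2$, and then $a<R(v)\le La$. Independently of $t$, the event of Theorem 6 has probability at least $c_0$. When both occur,
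$$g_a(u)=0,\qquad g_a(v)\ge \frac{c_0a}{\sqrt{1+\ln(N_2/N_1)}}.$$
Hence $\delta_0(u,v)^2=\Omega(a^2/\ln m)$.

*Case $N_2<2N_1$.* With probability $\ln2/\ln2m$ we have $N_1\le t\le2N_1$. Fix such a $t$. The balls $B(u,La)$ and $B(v,La)$ are disjoint. Condition on $U\cap B(u,La)$, which determines whether $g(u)\le La/2$.

- If $g(u)\le La/2$, then with probability at least $e^{-2}$ the set $U$ misses $B(v,La)$, giving $g(v)\ge La$.
- Otherwise, with probability at least $1-e^{-1/2}$ the set $U$ meets $B(v,a)$, giving $g(v)\le a$.

Either way, $|g(u)-g(v)|\ge a$ with constant probability. Again $\delta_0(u,v)^2=\Omega(a^2/\ln m)$.

Rescaling $\delta_0$ by a constant gives $\delta$. ∎

## 4. The spectral threshold

For a scalar or vector function $f$ on $V$, write
$$\|f\|^2=\sum_u\mu_u|f_u|^2,\qquad\mathcal E(f)=\sum_{\{u,v\}}w_{uv}|f_u-f_v|^2.$$

We first show that every vector configuration of low energy is close to $O(k)$ centers. Lemma 7 then handles pairs that are far apart relative to their distance from the centers. An explicit kernel handles the remaining pairs.

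### 4.1 A kernel adapted to a set of centers

Let $(z_u)_{u\in V}$ be Euclidean vectors, and let $T$ be a nonempty finite set of points. Put $d(u,v)=|z_u-z_v|^2$ and $r_u=\operatorname{dist}(z_u,T)$. Define
$$\Gamma(u,v)=\frac{2r_ur_v}{r_u^2+r_v^2+d(u,v)},$$
with $\Gamma(u,v)=0$ if $r_ur_v=0$. This is the classical kernel $1/\cosh$ of hyperbolic distance in the upper half-space. It is positive semidefinite, because Gaussian kernels are and
$$\Gamma(u,v)=2\int_0^\infty r_ue^{-tr_u^2}\;r_ve^{-tr_v^2}\;e^{-t|z_u-z_v|^2}\,dt .$$
By the Schur product theorem, its entrywise powers $\Gamma^K$ are positive semidefinite for all integers $K\ge1$.

We have $0\le\Gamma\le1$, and $\Gamma(u,u)=1$ if $r_u>0$. When the denominator is nonzero,
$$1-\Gamma(u,v)=\frac{(r_u-r_v)^2+d(u,v)}{r_u^2+r_v^2+d(u,v)}.\tag{7}$$
Since $(r_u-r_v)^2\le d(u,v)$, it follows for all pairs that
$$r_ur_v\,(1-\Gamma(u,v))\le d(u,v).\tag{8}$$

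### 4.2 A Poincaré inequality with $O(k)$ centers

**Lemma 8.** Let $2\le k\le n$ and $K=\lceil\log_{3/2}(8k)\rceil$. For any Euclidean vectors $(z_u)_{u\in V}$, there is a nonempty set $T\subseteq\{z_u:u\in V\}$ with $|T|\le400k$ and
$$\sum_u\mu_u\operatorname{dist}(z_u,T)^2\le\frac{4K+2}{\lambda_k}\,\mathcal E(z).$$

Oveis Gharan and Trevisan [OT] covered most of an SDP solution by few balls in order to round Uniform Sparsest Cut. Here we need a bound that accounts for every vertex and every scale. The first step below uses the local-to-global correlation idea of [BRS].

*Proof.* Write $\lambda=\lambda_k$ and $E=\mathcal E(z)$, and call the left side the *cost* of $T$. Choose $T$ of minimum cost $Q$ subject to $|T|\le400k$. Suppose that $Q>(4K+2)E/\lambda$. We will add one center and delete another, lowering the cost.

**Adding a center.** Choose vectors $\Psi_u$ with $\langle\Psi_u,\Psi_v\rangle=r_ur_v\Gamma(u,v)^K$. Then $\|\Psi\|^2=Q$. By (8) and the inequality $1-\Gamma^K\le K(1-\Gamma)$,
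$$|\Psi_u-\Psi_v|^2=(r_u-r_v)^2+2r_ur_v\bigl(1-\Gamma(u,v)^K\bigr)\le(2K+1)\,d(u,v).$$
Thus $\mathcal E(\Psi)\le\lambda Q/2$.

Let $M_{uv}=\sqrt{\mu_u\mu_v}\,\langle\Psi_u,\Psi_v\rangle$. Let $\Pi$ be the orthogonal projection onto the first $k-1$ eigenvectors of the normalized Laplacian. Then $\operatorname{tr}M=Q$ and $\operatorname{tr}((I-\Pi)M)\le\mathcal E(\Psi)/\lambda\le Q/2$. Therefore
$$Q/2\le\operatorname{tr}(\Pi M)\le\sqrt k\,\|M\|_F .$$
In terms of the probability measure $\nu(u)=\mu_ur_u^2/Q$, this says
$$\mathbb E_{u,v\sim\nu}\,\Gamma(u,v)^{2K}\ge\frac1{4k}.$$

If $r_u,r_v>0$ and $d(u,v)\ge r_u^2/2$, then
$$\Gamma(u,v)\le\frac{2r_ur_v}{\frac32r_u^2+r_v^2}\le\sqrt{2/3},$$
so $\Gamma(u,v)^{2K}\le1/(8k)$. Hence some $v$ with $r_v>0$ satisfies
$$\nu\{u:d(u,v)<r_u^2/2\}\ge\frac1{8k}.$$
The set $T'=T\cup\{z_v\}$ therefore has cost at most $Q-Q/(16k)$. By minimality of $T$, we must have $|T'|=400k+1$.

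**Deleting a center.** Assign each vertex to a nearest center in $T'$. For $p\in T'$, let $Q_p$ be the cost of the vertices assigned to $p$, and let $s_p$ be the distance from $p$ to the nearest other center. Define
$$f_p(u)=\max\{0,\ s_p/2-|z_u-p|\}.$$
These functions have disjoint supports and are 1-Lipschitz in $z_u$. Each edge meets at most two supports. So, for all real coefficients $a_p$,
$$\sum_p\mathcal E(f_p)\le2E,\qquad\mathcal E\Bigl(\sum_pa_pf_p\Bigr)\le2\sum_pa_p^2\,\mathcal E(f_p).$$
By the second inequality and the Courant–Fischer theorem, fewer than $k$ centers satisfy $\mathcal E(f_p)<\frac\lambda2\|f_p\|^2$. Call the other centers *good*. There are at least $399k$ of them, and
$$\sum_{p\text{ good}}\|f_p\|^2\le4E/\lambda.$$

If $p$ is deleted, a vertex $u$ assigned to it still has a center within distance
$$|z_u-p|+s_p\le3|z_u-p|+2f_p(u).$$
So deleting $p$ raises the cost by at most $17Q_p+8\|f_p\|^2$. Summed over the good centers, these increases total at most $17Q+32E/\lambda$. This is at most $19Q$, since $K\ge7$ gives $Q>30E/\lambda$.

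Some deletion therefore raises the cost by at most $19Q/(399k)=Q/(21k)$. The resulting set has $400k$ centers and cost less than $Q$, a contradiction. ∎

### 4.3 Proof of Theorem 2

By Section 3.1, it suffices to prove the following.

**Proposition 9.** Every negative-type semimetric $d$ on $V$ is $O(\Lambda(w))$-roundable.

*Proof.* Fix $k$. Write $d(u,v)=|z_u-z_v|^2$, so that $E:=\mathcal E(z)=w(d)$. Take $T$ from Lemma 8 and identify it with a set of at most $400k$ vertices. Put $\rho_u=r_u^2=d(u,T)$. Then
$$Q:=\sum_u\mu_u\rho_u=O\Bigl(\frac{\ln k}{\lambda_k}\Bigr)E.$$
The triangle inequality for $d$ gives $|\rho_u-\rho_v|\le d(u,v)$.

**First embedding.** Apply Lemma 7 with $m=400k+1$ and the measure that gives mass $1$ to each point of $T$ and mass $1/n$ to every other point. We obtain a Euclidean semimetric $\delta_1\le d$ with
$$\delta_1(u,v)=\Omega\bigl(d(u,v)/\sqrt{\ln k}\bigr)\quad\text{whenever }\rho_v\le\frac{d(u,v)}{16L}.\tag{9}$$

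**Second embedding.** Choose vectors $\Phi_u$ with $\langle\Phi_u,\Phi_v\rangle=\rho_u\rho_v\Gamma(u,v)$, and let $\delta_2(u,v)=|\Phi_u-\Phi_v|$. For a fixed pair, abbreviate $d=d(u,v)$, $\Gamma=\Gamma(u,v)$ and $S=\rho_u+\rho_v$. By (8),
$$\delta_2(u,v)^2=(\rho_u-\rho_v)^2+2\rho_u\rho_v(1-\Gamma)\le d^2+Sd.$$
Since $\sum_{\{u,v\}}w_{uv}(\rho_u+\rho_v)=Q$, the Cauchy–Schwarz inequality gives
$$w(\delta_2)\le E+\sqrt{QE}.\tag{10}$$
In the other direction, for $d>0$ equation (7) gives
$$\delta_2(u,v)^2\ge(1-\Gamma)(\rho_u^2+\rho_v^2)\ge\frac d{S+d}\cdot\frac{S^2}2 .$$
Therefore
$$\delta_2(u,v)=\Omega(d(u,v))\quad\text{whenever }\rho_v>\frac{d(u,v)}{16L}.\tag{11}$$

By (9) and (11), a constant multiple $\delta$ of $\sqrt{\ln k}\,\delta_1+\delta_2$ dominates $d$ on all pairs. It is an $\ell_1$ semimetric. By (10) and $\lambda_k\le2$, it satisfies $w(\delta)=O(\sqrt{\ln k/\lambda_k})\,E$. Minimizing over $k$ completes the proof. ∎

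Proposition 9 also shows that the Goemans–Linial relaxation of Sparsest Cut, with capacities $w$ and arbitrary demands, has integrality gap $O(\Lambda(w))$.

## 5. Proof of Theorem 4

We split pairs into local and global ones, following Charikar, Makarychev and Makarychev [CMM]. Lemma 7 lets us pay $\sqrt{\log m}$ for the local pairs, where their theorem for general metrics pays $\log m$.

**The relaxation.** Let $2\le m\le n$ and $s=\lceil n/m\rceil$. For $S\subseteq V$ and $a\in\{\pm1\}^S$, let $\mathcal M_{S,a}$ consist of the matrices in $\mathcal M$ whose $S\times S$ block is $aa^\top$. Define
$$\mathcal R=\mathcal K\cap\bigcap_{1\le|S|\le s}\operatorname{conv}\Bigl(\bigcup_a\mathcal M_{S,a}\Bigr).$$
This closed convex set contains all cut matrices.

Each convex hull is a projection of a polytope described by a linear system of size $2^s\mathrm{poly}$. There are at most $(en/s)^s\le(em)^s$ sets $S$. So separation over $\mathcal R$, and hence approximate optimization, takes time
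$$(em)^{O(s)}\,\mathrm{poly}=\exp\Bigl(O\Bigl(\frac{n\ln m}m\Bigr)\Bigr)\mathrm{poly}.\tag{12}$$

**Claim.** For every cut $x$ and every $X\in\mathcal R$, the semimetric $d=d_X$ is $O(\sqrt{\ln m})$-roundable.

Fix $S$ with $1\le|S|\le s$, and fix $o\in S$. The decomposition of $X$ writes $d$ as a convex combination $\sum_ap_ad_a$ of semimetrics, each of which restricts to a cut semimetric on $S$. Put
$$\delta_S(u,v)=\sum_ap_a\,|d_a(u,o)-d_a(v,o)|.$$
This is an $\ell_1$ semimetric with $\delta_S\le d$, and it equals $d$ on $S\times S$. Let $\delta_2=\mathbb E\,\delta_S$, where $S$ is the set formed by $s$ independent uniform samples from $V$. Let $\delta_1$ be given by Lemma 7 for the counting measure and the parameter $m$.

Consider a pair $u,v$ with $\ell=d(u,v)>0$. If $B(u,\ell/8)$ or $B(v,\ell/8)$ has at most $m$ points, then $\delta_1(u,v)=\Omega(\ell/\sqrt{\ln m})$.

Otherwise, $S$ misses each of the two balls with probability at most $(1-m/n)^s\le1/e$. So with probability at least $1-2/e>1/4$ it contains points $u'\in B(u,\ell/8)$ and $v'\in B(v,\ell/8)$. In that event,
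$$\delta_S(u,v)\ge\delta_S(u',v')-\ell/4=d(u',v')-\ell/4\ge\ell/2.$$
Hence $\delta_2(u,v)\ge\ell/8$.

A constant multiple of $\sqrt{\ln m}\,\delta_1+\delta_2$ thus lies between $d$ and $O(\sqrt{\ln m})\,d$. This proves the claim.

**Choice of $m$.** Take $m=\min\{n,\lfloor2^{c_1\gamma^2}\rfloor\}$, where the absolute constant $c_1>0$ is small enough that the bound in the claim is at most $\gamma/3$.

If $m<2$, then $\gamma=O(1)$ and exhaustive search meets the stated time bound. Otherwise, Section 3.1 recovers the maximum cut in the time given by (12). This is polynomial if $m=n$, and at most $\exp(O(n/2^{c_1\gamma^2/2}))\,\mathrm{poly}$ if $m<n$. ∎
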